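\documentclass[a4paper,11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb,mathtools,enumerate}
\usepackage[margin=3cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ddiv}{div}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
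\newcommand{\Om}{\mathcal{O}}
\newcommand{\Mm}{\mathcal{M}}

\begin{document}

\title{Normal varieties with the $A_k$-property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $A_k$-property asks that every set of $k$ points of a variety lie in an
affine open subset. Gagliardi characterized it for spherical varieties in
characteristic zero by means of cones of divisor classes. We show that his
criterion holds, point by point, for every normal variety with an action of a
connected reductive group, in any complexity and any characteristic. In
complexity at most one it becomes a finite linear system.
We deduce that a normal variety with the $A_{\rho+\ell+1}$-property is
quasi-projective, where $\rho$ is the rank of the group of Weil divisors modulo
algebraic equivalence and $\ell$ measures the indeterminacy of the Albanese map.
Unless the ground field is algebraic over a finite field, this bound is optimal
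for all $\rho\ge1$ and $\ell\ge0$, so that there is no bound in terms of $\rho$
alone.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:int}

The ground field $\K$ is algebraically closed and of arbitrary characteristic.
Varieties are separated and irreducible, and points are closed.

\begin{definition}[see \cite{wlo93,hau02}]
A variety has the \emph{$A_k$-property} if each of its subsets with at most $k$
points has an affine open neighbourhood.
\end{definition}

Among normal varieties, the $A_2$-property singles out the closed subvarieties
of toric varieties \cite{wlo93}. At the other extreme, a normal variety with the
$A_k$-property for all $k$ is quasi-projective. This is the Kleiman--Chevalley
criterion, proved in increasing generality by Kleiman \cite{kle66},
W{\l}odarczyk \cite{wlo99}, and Benoist \cite[Corollary~2]{ben13}.

Let $G$ be a connected reductive group with Borel subgroup $B$, and let $X$ be a
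normal $G$-variety. The \emph{complexity} of $X$ is the transcendence degree of
$\K(X)^B$, and $X$ is \emph{spherical} if its complexity is zero.
Huruguen \cite{hur11} observed that the $A_2$-property can fail for spherical
varieties. Gagliardi \cite[Theorem~1.2]{gag} then determined which spherical
varieties in characteristic zero have the $A_k$-property, using bunched rings and
explicit generators of the Cox ring. Our first result removes the assumptions on
the complexity and on the characteristic.

Let $\Delta$ be the set of $B$-stable prime divisors in $X$. For a $G$-orbit
$Y\subseteq X$ we put
\[
\tau_Y\coloneqq\cone\bigl([D]:D\in\Delta,\ Y\not\subseteq D\bigr)\subseteq\Cl(X)_\Q ,
\]
and we write $\Sigma^\sharp$ for the set of all these cones. For spherical $X$
this is the set $\Sigma^\sharp$ of \cite{gag}. In general $\Delta$ is infinite
and $\Cl(X)_\Q$ may have infinite dimension. We therefore define the
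\emph{relative interior} of a convex cone $\tau$ in a $\Q$-vector space as
\[
\tau^\circ\coloneqq\{c\in\tau:\text{for every $c'\in\tau$ there is
$\varepsilon\in\Q_{>0}$ with $c-\varepsilon c'\in\tau$}\}.
\]
In finite dimension this is the usual notion.

\begin{theorem}
\label{th:main}
Let $X$ be a normal $G$-variety. Points $x_1,\dots,x_k\in X$ have a common
affine open neighbourhood if and only if
\[
\tau_{Gx_1}^\circ\cap\dots\cap\tau_{Gx_k}^\circ\ne\emptyset .
\]
In particular, $X$ has the $A_k$-property if and only if the relative interiors
of any $k$ cones in $\Sigma^\sharp$ have a common point.
\end{theorem}

The group $G$ may be trivial, so the theorem applies to every normal variety.
The non-normal case reduces to it, see Remark~\ref{rem:nonnormal}.

In complexity at most one, the criterion can be checked on finitely many
Luna--Vust data. In Section~\ref{sec:c1} we fix a finite subset
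$\Delta_0\subseteq\Delta$ and a finite-dimensional $\Q$-vector space of pairs
$e=(\chi,E)$, where $\chi$ is a rational weight and $E$ is a $\Q$-divisor on the
curve with function field $\K(X)^B$. Every $D\in\Delta_0$ gives a linear form
$\langle D,\cdot\rangle$ on this space. Every orbit $Y$ has a type, I or II, and
we put $I_Y\coloneqq\{D\in\Delta_0:Y\subseteq D\}$. In complexity zero the
component $E$ and condition (ii) below are absent.

\begin{theorem}
\label{th:c1}
Let $X$ be a normal $G$-variety of complexity at most one. Then there are only
finitely many sets $\tau_Y^\circ$. Points lying in orbits $Y_1,\dots,Y_k$ have a
common affine open neighbourhood if and only if there are pairs
$e_i=(\chi_i,E_i)$, $1\le i\le k$, such that for all $i,j$ the following hold.
\begin{enumerate}[(i)]
\item For $D\in I_{Y_j}$ we have $\langle D,e_i\rangle\ge\langle D,e_j\rangle$,
with equality exactly when $D\in I_{Y_i}$.
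\item If $Y_j$ has type II, then $\deg E_i<\deg E_j$ when $Y_i$ has type I, and
$E_i\sim_\Q E_j$ when $Y_i$ has type II.
\end{enumerate}
\end{theorem}

For spherical varieties and $k=2$ this is the criterion
\cite[Theorem~1.4]{gag} on common faces of colored cones. Conditions of this
shape are familiar from the ampleness criteria of Brion \cite{bri89}, Timashev
\cite[\S17]{tim11}, and Petersen--S\"u{\ss} \cite{ps11}.

Next we determine how large $k$ has to be for the $A_k$-property to force
quasi-projectivity. Let $\alpha\colon X\dashrightarrow J$ be the Albanese map,
by which we mean the universal \emph{rational} map to an abelian variety. We put
\[
\rho(X)\coloneqq\dim_\Q\bigl(\Cl(X)/\alpha^*\Pic^0(J)\bigr)_\Q .
\]
This is the rank of the group of Weil divisors modulo algebraic equivalence, and
it is finite. Let $J_X\subseteq J$ be the smallest abelian subvariety such that
$X\dashrightarrow J/J_X$ is a morphism. We write $\ell(X)$ for the number of
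simple isogeny factors of $J_X$, counted with multiplicity. Thus $\ell(X)=0$ if
$X$ is smooth or unirational.

\begin{theorem}
\label{th:kc}
Let $X$ be a normal variety and $n\coloneqq\rho(X)+\ell(X)+1$. Every finite
subset of $X$ without an affine open neighbourhood contains such a subset with
at most $n$ points. Hence $X$ is quasi-projective if and only if it has the
$A_n$-property.

If $\K(X)$ is not the field of fractions of $\Gamma(X,\Om_X)$, for instance if
$X$ is complete of positive dimension, the same holds with $n=\rho(X)+\ell(X)$.
\end{theorem}

\begin{theorem}
\label{th:sharp}
Let $r\ge1$ and $m\ge0$. If $m>0$, assume that $\K$ is not algebraic over a
finite field. Then there is a normal variety $X$ with $\rho(X)=r$ and
$\ell(X)=m$ which has the $A_{r+m}$-property but not the $A_{r+m+1}$-property.
In characteristic zero, such varieties exist in every dimension at least three.
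\end{theorem}

In some cases the term $\ell(X)$ can be reduced. In particular, the assumption
on $\K$ in Theorem~\ref{th:sharp} is necessary.

\begin{cor}
\label{cor:special}
In Theorem~\ref{th:kc}, one may replace $\ell(X)$ by $0$ if $X$ is spherical or
$\Q$-factorial, or if $\K$ is algebraic over a finite field. One may replace it
by $1$ if $X$ is a $G$-variety of complexity one.
\end{cor}

For smooth complete varieties, Kleiman \cite{kle66} obtained the bound
$2\rho(X)$. Berchtold and Hausen \cite[Theorem~8.1]{bh07} obtained the bound
$\rho(X)$ for $A_2$-maximal $\Q$-factorial varieties with only constant
functions, free class group, and finitely generated Cox ring. Strengthenings of
the Kleiman--Chevalley criterion are also the subject of \cite{far13}. Benoist's
theorem comes without a bound, and we know of no earlier bound for arbitrary
normal varieties. We do not determine the optimal bound within the class of
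complete varieties, see Remark~\ref{rem:complete}.

\section{Cones of divisor classes}
\label{sec:cones}

Let $X$ be a normal variety. We first disregard the group action. The link
between affine open subsets and linear systems used here is classical, see
\cite{kle66,bor69,wlo99}, and \cite[Proposition~3.1]{ah03} for Cartier divisors
on toric varieties.

\begin{definition}
For $x\in X$, let $\tau_x\subseteq\Cl(X)_\Q$ be the convex cone generated by the
classes of the prime divisors which do not contain $x$.
\end{definition}

For every convex cone $\tau$, the set $\tau^\circ$ is stable under positive
scalars and satisfies $\tau^\circ+\tau\subseteq\tau^\circ$.

\begin{lemma}
\label{le:interior}
A class $c$ lies in $\tau_x^\circ$ if and only if a positive multiple of $c$ is
the class of an effective divisor $D$ such that $X\setminus\Supp D$ is an affine
neighbourhood of $x$.
\end{lemma}

\begin{proof}
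Let $D\ge0$ be such that $U\coloneqq X\setminus\Supp D$ is affine and contains
$x$. Such divisors exist because the complement of a nonempty affine open subset
has pure codimension one. Let $D'\ge0$ be a divisor avoiding $x$, and choose
$f\in\Gamma(U,\Om_X(-D'))$ with $f(x)\ne0$. For large $n$ the divisor
$nD-D'+\ddiv f$ is effective and avoids $x$. Hence $[D]-\frac1n[D']\in\tau_x$,
and so $[D]\in\tau_x^\circ$.

Conversely, let $c\in\tau_x^\circ$. Then a positive multiple of $c$ equals
$[aD+D']$ for an integer $a\ge1$ and some $D'$ as above. With $f$ as above and
$n$ large, the divisor $n(aD+D')+\ddiv f$ is effective, and the complement of
its support is the affine neighbourhood $U_f$ of $x$.
\end{proof}

\begin{prop}
\label{prop:points}
Points $x_1,\dots,x_k\in X$ have a common affine open neighbourhood if and only
if $\tau_{x_1}^\circ\cap\dots\cap\tau_{x_k}^\circ\ne\emptyset$.
\end{prop}

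\begin{proof}
If $U$ is such a neighbourhood, the class of the reduced divisor $X\setminus U$
lies in every $\tau_{x_i}^\circ$ by Lemma~\ref{le:interior}.

Conversely, assume that the intersection is not empty. After passing to
multiples, Lemma~\ref{le:interior} gives linearly equivalent effective divisors
$D_1,\dots,D_k$ such that $U_i\coloneqq X\setminus\Supp D_i$ is an affine
neighbourhood of $x_i$. On $U\coloneqq\bigcup_iU_i$ the sheaf $\Om_X(D_1)$ is
invertible, and it has sections whose nonvanishing loci are the $U_i$. It is
therefore ample on $U$, and every finite subset of $U$ has an affine open
neighbourhood \cite[4.5.2, 4.5.4]{ega2}.
\end{proof}

Now let $G$ act on $X$. We use two facts which hold in every characteristic.
First, every line bundle on a normal $G$-variety has a $G$-linearizable positive
power (see \cite{bri15}). Second, if $Z'$ is a closed $G$-stable subvariety of
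an affine $G$-variety $Z$, then every $B$-eigenvector in $\K[Z']$ has a positive
power which extends to a $B$-eigenvector in $\K[Z]$ \cite[Theorem~1.1]{kno91}.

\begin{prop}
\label{prop:orbit}
For $x\in X$ and $Y\coloneqq Gx$ we have $\tau_x=\tau_Y$.
\end{prop}

\begin{proof}
By the first fact, applied to the smooth locus of $X$, every class in $\Cl(X)$
has a $G$-invariant positive multiple. If $D\in\Delta$ does not contain $Y$, then
some translate of $D$ avoids $x$. This shows $\tau_Y\subseteq\tau_x$.

Conversely, let $D\ge0$ avoid $x$. Passing to a multiple, we may assume that its
class is $G$-invariant. The open set $X'$ on which $D$ is Cartier is then
$G$-stable. It contains $Y$, and its complement has codimension at least two.
Passing to a further multiple, we may assume that $L\coloneqq\Om_{X'}(D)$ is
$G$-linearized.

The translates of the canonical section of $L$ span a finite-dimensional
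$G$-module. Let $R\subseteq\bigoplus_{n\ge0}\Gamma(X',L^n)$ be the graded algebra
generated by this module, and let $\overline R$ be the image of $R$ under
restriction to $Y$. As $\overline R_1\ne0$, there is a $B$-eigenvector in
$\overline R_1$. We apply the second fact to the action of $G\times\K^*$ on
$\Spec\overline R\subseteq\Spec R$. It yields a $B$-eigenvector in $R_n$, for
some $n>0$, which does not vanish identically on $Y$. Its divisor is effective,
is linearly equivalent to $nD$, and has $B$-stable components none of which
contains $Y$. Thus $[D]\in\tau_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Combine Propositions~\ref{prop:points} and \ref{prop:orbit}.
\end{proof}

\begin{remark}
\label{rem:nonnormal}
Let $X$ be any variety, with normalization $\nu\colon X^\nu\to X$. A finite set
$S\subseteq X$ has an affine open neighbourhood if and only if $\nu^{-1}(S)$ has
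one. Indeed, let $U\supseteq\nu^{-1}(S)$ be affine and open, and put
$X'\coloneqq X\setminus\nu(X^\nu\setminus U)$. Then $S\subseteq X'$, and
$\nu^{-1}(X')$ is quasi-affine. The property that all finite subsets have affine
open neighbourhoods descends along finite surjective morphisms of varieties
\cite[Corollary~48]{kol12}, so $X'$ has it. The converse is clear. Hence
Theorem~\ref{th:main}, applied to $X^\nu$, decides the $A_k$-property for every
$G$-variety.
\end{remark}

\section{Actions of complexity at most one}
\label{sec:c1}

Let $X$ be a normal $G$-variety of complexity one. Then $\K(X)^B=\K(C)$ for a
smooth projective curve $C$. The rational map $\pi\colon X\dashrightarrow C$ is
defined in codimension one, so divisors on $C$ can be pulled back to $X$. Let
$\Mm$ be the lattice of weights of $B$-eigenvectors in $\K(X)$. We choose
eigenvectors $f_\chi$ of weight $\chi\in\Mm$ with $f_{\chi+\chi'}=f_\chi f_{\chi'}$.
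The next lemma is standard, compare \cite[\S16]{tim11}.

\begin{lemma}
\label{le:generic}
There is a finite set $F\subseteq C$ with the following properties.
\begin{enumerate}[(i)]
\item For $z\notin F$, the divisor $D_z\coloneqq\pi^*z$ is prime and occurs in
no $\ddiv f_\chi$.
\item The set $\Delta_0\coloneqq\Delta\setminus\{D_z:z\notin F\}$ is finite.
\item A $G$-orbit lies either in at most one of the $D_z$ with $z\notin F$, or
in all of them.
\end{enumerate}
\end{lemma}

\begin{proof}
By Rosenlicht's theorem \cite{ros56}, $\pi$ restricts to a geometric quotient
$X^0\to C\setminus F$ on a dense $B$-stable open subset $X^0$. As $\K(X)$ is
separable over $\K(X)^B$, we may shrink $X^0$ so that this morphism is smooth and
all $f_\chi$ are units on $X^0$. We enlarge $F$ so that none of the finitely many
prime divisors in $X\setminus X^0$ is mapped to a point outside $F$. Every
$D\in\Delta$ which meets $X^0$ is the closure of a fibre. This gives (i) and (ii).

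Let $Y$ be an orbit with $Y\not\subseteq D_{z_0}$ for some $z_0\notin F$. As $X$
is normal, the regular functions on the affine curve $C\setminus\{z_0\}$ are
regular on $X\setminus D_{z_0}$. They separate the points of this curve, so $Y$
lies in at most one $D_z$.
\end{proof}

\begin{definition}
An orbit has \emph{type II} if it lies in all $D_z$ with $z\notin F$, and
\emph{type I} otherwise. For a pair $e=(\chi,E)$ with $\chi\in\Mm_\Q$ and $E$ a
$\Q$-divisor supported on $F$, we define the numbers $\langle D,e\rangle$ by
\[
\ddiv e\coloneqq\ddiv f_\chi+\pi^*E=\sum_{D\in\Delta_0}\langle D,e\rangle D ,
\]
where $\chi\mapsto\ddiv f_\chi$ is extended $\Q$-linearly.
\end{definition}

In complexity zero we take $\Delta_0=\Delta$, omit all divisors on $C$, and treat
every orbit as being of type II. The arguments below then apply unchanged.

\begin{lemma}
\label{le:c1cone}
The set $\tau_Y^\circ$ consists of the classes $[\delta+\pi^*E']$, where $\delta$
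is an effective $\Q$-divisor whose set of components is exactly
$\Delta_0\setminus I_Y$, and where $E'$ is any $\Q$-divisor of positive degree on
$C$ if $Y$ has type I, while $E'=0$ if $Y$ has type II.
\end{lemma}

\begin{proof}
Let $\sigma$ be the set of these classes. A $\Q$-divisor of positive degree on
$C$ is $\Q$-linearly equivalent to an effective one avoiding any given finite
set. Hence $\sigma\subseteq\tau_Y$. For $c\in\sigma$ and $c'\in\tau_Y$, the
description of $\Delta$ in Lemma~\ref{le:generic} gives $c+c'\in\sigma$, and
$c-\varepsilon c'\in\sigma$ for small $\varepsilon$. The second property shows
$\sigma\subseteq\tau_Y^\circ$. The first shows the reverse inclusion, because
$\tau_Y^\circ\subseteq\sigma+\tau_Y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:c1}]
By Lemma~\ref{le:c1cone}, the set $\tau_Y^\circ$ depends only on $I_Y$ and on the
type of $Y$. This proves finiteness. By Theorem~\ref{th:main}, it remains to show
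that the $e_i$ exist if and only if the sets $\tau_{Y_i}^\circ$ have a common
point.

Let $c$ be a common point, and write $c=[\delta_i+\pi^*E_i']$ as in
Lemma~\ref{le:c1cone}. A rational function with $B$-stable divisor is a unit on a
$B$-stable open set, hence a $B$-eigenvector \cite{ros61}. It is thus the product
of some $f_\chi$ and an element of $\K(C)$. We obtain
\[
\delta_i-\delta_1=\ddiv f_{\chi_i}+\pi^*E_i
\qquad\text{with}\qquad E_i\sim_\Q E_1'-E_i' .
\]
Comparing the coefficients of the $D_z$ shows that $E_i$ is supported on $F$. Put
$e_i\coloneqq(\chi_i,E_i)$. Then (i) follows from
$\ddiv(e_i-e_j)=\delta_i-\delta_j$, and (ii) follows from
$E_j-E_i\sim_\Q E_i'-E_j'$.

Conversely, let the $e_i$ be given. For $D\in I_{Y_j}$ put
$b_D\coloneqq-\langle D,e_j\rangle$, which does not depend on $j$ by (i). For the
remaining $D\in\Delta_0$ choose $b_D$ large. By (i), the divisor
$\delta_i\coloneqq\sum_Db_DD+\ddiv e_i$ is effective with set of components
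$\Delta_0\setminus I_{Y_i}$. Put $E\coloneqq E_j$ if some $Y_j$ has type II, and
otherwise let $E$ be any divisor of large degree. By (ii) and
Lemma~\ref{le:c1cone}, the class
\[
\Bigl[\sum_Db_DD+\pi^*E\Bigr]=[\delta_i+\pi^*(E-E_i)]
\]
lies in $\tau_{Y_i}^\circ$ for every $i$.
\end{proof}

\begin{remark}
Let $X$ be spherical. A $G$-stable prime divisor contains $Y$ exactly when its
valuation lies in the cone of $Y$, and it then spans an extremal ray carrying no
color of $Y$ (see \cite{kno91}). So $I_Y$ is the only subset of $\Delta$ which
generates the colored cone of $Y$, and our $\Sigma^\sharp$ agrees with that of
\cite{gag}. For $k=2$, condition (i) asks for a linear form $e_1-e_2$ which is
positive on $I_{Y_2}\setminus I_{Y_1}$, negative on $I_{Y_1}\setminus I_{Y_2}$,
and zero on $I_{Y_1}\cap I_{Y_2}$. This says that the two colored cones meet in a
common face, compare \cite[Remark~2.6]{gag}.
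\end{remark}

In complexity one, the linear equivalence in condition (ii) cannot be weakened to
an equality of degrees. The following surfaces are similar to those in
\cite{sch99}.

\begin{example}
\label{ex:surface}
Let $C$ be an elliptic curve and $\xi\in\Pic^0(C)$. The group $G=\K^*$ acts on
$\PP(\Om_C\oplus\xi)$ with two pointwise fixed sections $S_+$ and $S_-$. We blow
up the points where they meet a chosen fibre, and call the exceptional curves
$D_+$ and $D_-$. The strict transform of this fibre is a $(-2)$-curve. Each of
the strict transforms of $S_\pm$ has a neighbourhood in which it is the zero
section of a line bundle of degree $-1$. Contracting these three disjoint curves
gives a complete normal $G$-surface $X$ with $\rho(X)=\ell(X)=1$.

The images $x_\pm$ of $S_\pm$ are orbits of type II, and
$\tau_{x_\pm}=\Q_{\ge0}[D_\mp]$. The classes $[D_+]$ and $[D_-]$ are nonzero
modulo algebraic equivalence, and they differ by $\pm\pi^*\xi$. The map
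$\pi^*\colon\Pic^0(C)_\Q\to\Cl(X)_\Q$ is injective because the contracted curves
are numerically independent. Hence $x_+$ and $x_-$ have a common affine open
neighbourhood if and only if $\xi$ is torsion.
\end{example}

\section{Proof of Theorem~\ref{th:kc}}
\label{sec:kc}

Let $X$ be a normal variety with Albanese map $\alpha\colon X\dashrightarrow J$.
The group $\Cl(X)/\alpha^*\Pic^0(J)$ is finitely generated. For projective $X$
see \cite[Th\'eor\`eme~3]{kah06} and \cite[Proposition~3.2]{bgs}. The general case
follows because finite generation is not affected by adding or removing finitely
many prime divisors.

We want to apply Radon's proof of Helly's theorem in this quotient. The
difficulty is that the sets $\tau_x^\circ$ need not be invariant under
$\alpha^*\Pic^0(J)_\Q$, as Example~\ref{ex:surface} shows. The next two lemmas
determine their stabilizers in this space. They are pointwise relatives of
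results in \cite{bgs} and of \cite[Proposition~7]{ben13}.

Let $X'$ be the normalization of the closure of the graph of $\alpha$, with
projections $p\colon X'\to X$ and $\alpha'\colon X'\to J$. The morphism $p$ is
projective and birational, so $p_*\Om_{X'}=\Om_X$ and its fibres are connected.

\begin{definition}
For $x\in X$, let $J_x\subseteq J$ be the smallest abelian subvariety a translate
of which contains $\alpha'(p^{-1}(x))$.
\end{definition}

A morphism defined on $X'$ factors through $p$ near $x$ if and only if it maps
$p^{-1}(x)$ to a point. Hence, for an abelian subvariety $J'\subseteq J$, the map
$X\dashrightarrow J/J'$ is regular at $x$ if and only if $J_x\subseteq J'$. In
particular $J_X=\sum_{x\in X}J_x$.

\begin{lemma}
\label{le:cartier}
Let $\xi\in\Pic^0(J)_\Q$. If $\alpha^*\xi$ is $\Q$-Cartier at $x$, then
$\xi|_{J_x}=0$ in $\Pic^0(J_x)_\Q$.
\end{lemma}

\begin{proof}
After shrinking $X$ and multiplying $\xi$, we may assume that $X$ is affine, that
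$\xi$ is a line bundle, and that $\alpha^*\xi=0$ in $\Cl(X)$. Then
$\alpha'^*\xi\cong\Om_{X'}(R)$ for a $p$-exceptional Cartier divisor $R$ which is
numerically trivial on the fibres of $p$.

The negativity lemma gives $R=0$. We recall an argument which works in any
characteristic. Choose an effective Cartier divisor $R'$ on $X'$ such that $-R'$
is ample. For every $a\in\Z$ the divisor $aR-R'$ is ample, so a positive multiple
of it is globally generated. The sections of this multiple are rational functions
without poles on $X$, hence regular functions on $X'$. It follows that
$aR-R'\le0$ for all $a$, and so $R=0$.

Thus $\xi$ is trivial on $p^{-1}(x)$. This fibre is connected and projective, so
there are finitely many smooth projective curves mapping to it such that the
product $P$ of their Jacobians surjects onto $J_x$. The pull-back of $\xi$ to $P$
is trivial, and the kernel of $\Pic^0(J_x)\to\Pic^0(P)$ is finite.
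\end{proof}

\begin{lemma}
\label{le:invariance}
Let $\xi\in\Pic^0(J)_\Q$. If $\xi|_{J_x}=0$, then
$\tau_x^\circ+\alpha^*\xi=\tau_x^\circ$.
\end{lemma}

\begin{proof}
By Poincar\'e reducibility, $\xi$ is the pull-back of some
$\eta\in\Pic^0(J/J_x)_\Q$. The map $\beta\colon X\dashrightarrow J/J_x$ is regular
at $x$. Every ample $\Q$-class on $J/J_x$ is represented by an effective
$\Q$-divisor avoiding $\beta(x)$, so its pull-back lies in $\tau_x$. Let $\theta$
be an ample class and $c\in\tau_x^\circ$. For small $\varepsilon>0$ we have
\[
c+\alpha^*\xi=\tfrac12c+\bigl(\tfrac12c-\varepsilon\beta^*\theta\bigr)
+\beta^*(\varepsilon\theta+\eta)\in\tau_x^\circ+\tau_x+\tau_x\subseteq\tau_x^\circ ,
\]
because $\varepsilon\theta+\eta$ is ample. The same applies to $-\xi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kc}]
Let $S\subseteq X$ be a finite set which is minimal among those without an affine
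open neighbourhood. A chain of abelian subvarieties of $J_X$ has at most
$\ell(X)$ strict inclusions. Hence there is $S_0\subseteq S$ with
$|S_0|\le\ell(X)$ and $\sum_{x\in S_0}J_x=\sum_{x\in S}J_x$. By
Lemma~\ref{le:cartier}, every $\xi\in\Pic^0(J)_\Q$ satisfies
\begin{equation}
\label{eq:S0}
\text{$\alpha^*\xi$ is $\Q$-Cartier at all $x\in S_0$}
\quad\Longrightarrow\quad
\text{$\xi|_{J_x}=0$ for all $x\in S$.}
\end{equation}
We bound the size of $S_1\coloneqq S\setminus S_0$ using only \eqref{eq:S0}.

For $y\in S_1$ choose an affine open neighbourhood $U_y$ of $S\setminus\{y\}$, and
let $c_y$ be the class of the reduced divisor $X\setminus U_y$. By
Lemma~\ref{le:interior} we have $c_y\in\tau_x^\circ$ for all $x\in U_y$. Consider
a relation
\begin{equation}
\label{eq:rel}
\sum_{y\in S_1}a_yc_y=\alpha^*\xi,\qquad \xi\in\Pic^0(J)_\Q ,
\end{equation}
in which the $a_y\in\Q$ are not all zero.

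We claim that the $a_y$ cannot take both signs. Assume that they do, and put
\[
c_+\coloneqq\sum_{a_y>0}a_yc_y,\qquad c_-\coloneqq-\sum_{a_y<0}a_yc_y .
\]
Every $c_y$ is Cartier at the points of $S_0$, so \eqref{eq:S0} gives
$\xi|_{J_x}=0$ for all $x\in S$. Let $x\in S$. If $x\in S_0$ or $a_x\le0$, then all
summands of $c_+$ lie in $\tau_x^\circ$, and so does $c_+$. If $a_x>0$, then
$c_-\in\tau_x^\circ$, and Lemma~\ref{le:invariance} gives
$c_+=c_-+\alpha^*\xi\in\tau_x^\circ$. By Proposition~\ref{prop:points}, the set $S$
has an affine open neighbourhood. This contradiction proves the claim.

If $|S_1|\ge\rho(X)+2$, there is a relation \eqref{eq:rel} with $\sum_ya_y=0$,
against the claim. Hence $|S|\le\rho(X)+\ell(X)+1$.

Now assume that $|S_1|=\rho(X)+1$. There is still a relation \eqref{eq:rel}, and by
the claim we may take all $a_y\ge0$. Choose a point $x\in\bigcap_yU_y$ at which
$\alpha$ is regular. Then $\alpha^*\xi\in\tau_x^\circ$ and $J_x=0$, so
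$0\in\tau_x^\circ$ by Lemma~\ref{le:invariance}. By Lemma~\ref{le:interior} there
is $f\in\Gamma(X,\Om_X)$ such that $X_f$ is affine and nonempty. Then $\K(X)$ is
the field of fractions of $\Gamma(X,\Om_X)$. This proves the second bound.

In either case the $A_n$-property implies the $A_k$-property for all $k$, and
hence quasi-projectivity by \cite[Corollary~2]{ben13}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:special}]
We have to find a small set $S_0$ satisfying \eqref{eq:S0}. If $X$ is
$\Q$-factorial, then $S_0=\emptyset$ works by Lemma~\ref{le:cartier}. If $\K$ is
algebraic over a finite field, it works because $\Pic^0(J)_\Q=0$.

On a $G$-variety, $\alpha$ is $B$-invariant because $B$ is a rational variety. In
complexity zero this gives $J=0$. In complexity one, $\alpha$ factors through $C$.
Then $\alpha'(p^{-1}(x))$ is a point or the whole image of $C$, so that $J_x=0$ or
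$J_x=J$. Hence we can take $|S_0|\le1$.
\end{proof}

\begin{remark}
If $\rho(X)=0$, every element of $\tau_x^\circ$ has the form $\alpha^*\xi$, and
Lemmas~\ref{le:cartier} and \ref{le:invariance} give $0\in\tau_x^\circ$ for all
$x$. Then $X$ is quasi-affine by Lemma~\ref{le:interior}. This is why
Theorem~\ref{th:sharp} starts at $r=1$.
\end{remark}

\section{Proof of Theorem~\ref{th:sharp}}
\label{sec:sharp}

It is enough to construct a normal variety $X$ with $\rho(X)\le r$ and
$\ell(X)\le m$ which has the $A_{r+m}$-property but not the $A_{r+m+1}$-property.
Both inequalities are then equalities by Theorem~\ref{th:kc}. We will use that a
line bundle is ample if it is ample on the fibres of a proper morphism to a
quasi-affine variety.

For $m=0$ we resolve nodes in a cyclic pattern, in the manner of Hironaka's
non-projective threefold \cite[Appendix~B]{har77}.

\begin{example}
\label{ex:cycle}
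Let $s_0,\dots,s_r$ be equations of general conics in $\A^2$, with indices modulo
$r+1$. The threefold $zu=s_0\cdots s_r$ in $\A^4$ has one node over each
intersection point of two of the conics and is smooth elsewhere. Its class group
is generated by the divisors $D_j\coloneqq\{z=s_j=0\}$, whose sum is principal.

Choose distinct nodes $N_j\in D_{j-1}\cap D_j$ for $0\le j\le r$, and delete all
other nodes. Blow up $D_j$ in a neighbourhood of $N_j$, which replaces $N_j$ by a
curve $C_j\cong\PP^1$. We obtain a smooth rational threefold $X$ with
$\rho(X)\le r$ which is proper over a quasi-affine variety. We have
\[
\Bigl(\sum_ib_iD_i\Bigr)\cdot C_j=b_{j-1}-b_j .
\]
Any $r$ of these $r+1$ numbers can be made positive at the same time. So each
$X\setminus C_j$ is quasi-projective, and $X$ has the $A_r$-property. If an affine
open set met every $C_j$, its complement would have positive degree on every
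$C_j$. This is impossible because the degrees sum to zero.
\end{example}

From now on let $m\ge1$. We replace one link of this cycle by $m+1$ families of
elliptic singularities, which impose a numerical condition on Cartier divisors
only when taken all together.

By the assumption on $\K$, there is an elliptic curve $E$ with a non-torsion class
$t\in\Pic^0(E)$. Let $J$ be the quotient of $E^{m+1}$ by the diagonal, and let
$\iota_0,\dots,\iota_m\colon E\to J$ be induced by the inclusions of the factors.
Any $m$ of them identify $J$ with $E^m$, and
\begin{equation}
\label{eq:circuit}
(\iota_0^*,\dots,\iota_m^*)\colon\Pic^0(J)\xrightarrow{\ \sim\ }
\Bigl\{(\eta_0,\dots,\eta_m)\in\Pic^0(E)^{m+1}:\sum_i\eta_i=0\Bigr\}.
\end{equation}
We put $\overline J_i\coloneqq J/\iota_i(E)$. Choose $\xi\in\Pic^0(J)$ with
$\iota_0^*\xi=t$, and let $H$ be the cube of a symmetric ample line bundle on $J$.
We define very ample line bundles
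\[
L_0\coloneqq H\otimes\xi,\qquad L_j\coloneqq H\quad(0<j<r),\qquad
L_r\coloneqq H\otimes\xi^{-1}.
\]
Their product $L\coloneqq H^{r+1}$ is symmetric. Pull-backs of line bundles will
keep their names.

Choose distinct $a_0,\dots,a_m\in\K$ with $a_0=0$. Let $z$ be the coordinate on
$\A^1$, and put $g\coloneqq\prod_{i=1}^m(z-a_i)$ and
$O_i\coloneqq\A^1\setminus\{a_{i'}:i'\ne i\}$. We blow up $J\times\A^1$ along the
curves $\iota_i(E)\times\{a_i\}$ and remove the strict transforms of the fibres
$J\times\{a_i\}$. For $m=1$ this changes nothing. Let $W$ be the product of the
result with the vector space
\[
\Gamma(J,L)\oplus\Gamma(J,L_0)\oplus\dots\oplus\Gamma(J,L_r).
\]
On $W$ we have tautological sections $s$ of $L$ and $s_j$ of $L_j$, and
$z\colon W\to\A^1$ is smooth. Since $J\cong\iota_i(E)\times\overline J_i$, the part
of $W$ over $O_i$ is a product $E\times U_i$, with $U_i$ affine over
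$\overline J_i$. The fibre over $a_i$ is $E\times Q_i$ for an affine space $Q_i$,
and it maps to $J$ through $\iota_i$.

Let $\LL\to W$ be the total space of $L^{-1}$, with tautological section $v$. On
$\LL\times\A^1$, where the last coordinate is called $w$, we define the function
$u\coloneqq gw-vs$. Let $\Omega\subseteq\LL\times\A^1$ be the complement of
$\{v=w=0\}$ and of the sets $\{z=u=s_j=s_{j'}=0\}$ with $|j-j'|\ge2$. We consider
the hypersurface
\[
\widetilde V\coloneqq\{zu=v\,s_0\cdots s_r\}\subseteq\Omega .
\]

\begin{lemma}
\label{le:hyp}
The hypersurface $\widetilde V$ is a normal variety with the following properties.
\begin{enumerate}[(i)]
\item The zero scheme of $v$ is the disjoint union of the divisors
$F_i=E\times Q_i\times\K^*$, $0\le i\le m$. The normal bundle of $F_i$ is
$\iota_i^*L^{-1}$.
\item The open set $\{zg\ne0\}$ is the product of a $\K^*$-bundle over $J$ and an
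open subset of an affine space.
\item For $i\ge1$, the divisor $\ddiv(z-a_i)-F_i$ is prime. Moreover
$\ddiv z=F_0+D_0+\dots+D_r$ with prime divisors $D_j\coloneqq\{z=s_j=0\}$.
\item The singular locus is the disjoint union of the nonempty sets
\[
N_j\coloneqq\{z=u=s_{j-1}=s_j=0\},\qquad 1\le j\le r,
\]
which do not meet the $F_i$. Locally along $N_j$, the variety $\widetilde V$ is
smooth over the threefold node $zu=s_{j-1}s_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Where $v=0$, we have $w\ne0$ and the equation becomes $zg=0$. This gives (i). The
$F_i$ are smooth Cartier divisors, so $\widetilde V$ is smooth along them.

Where $zg\ne0$, we have $v\ne0$ and the equation determines $w$. This gives (ii).

Where $zv\ne0$, the equation is affine-linear in the variable in $\Gamma(J,L)$,
with nonzero linear part. Hence this part of $\widetilde V$ is smooth over $\A^1$
with irreducible fibres. This gives the first statement of (iii).

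Where $gv\ne0$, the functions $z,u,vs_0,s_1,\dots,s_r$, written in local
trivializations, define a smooth morphism from $\Omega$ to $\A^{r+3}$. So the
singular points of $\widetilde V$ in this part are those where $z$, $u$, and at
least two of the $s_j$ vanish. By the choice of $\Omega$, exactly two of the $s_j$
vanish there, and their indices are consecutive. This gives (iv). It also gives
the rest of (iii), since $D_j$ is an open subset of a vector bundle over $E$.

Finally, the irreducible open set in (ii) is dense, and a hypersurface in a smooth
variety which is regular in codimension one is normal.
\end{proof}

Next we contract the divisors $F_i$ along $E$. Over $O_i$, the natural morphism
\[
\LL\to\Spec_{U_i}\bigoplus_{n\ge0}(\mathrm{pr}_{U_i})_*L^n
\]
is proper, collapses the zero section $E\times U_i$ onto $U_i$, and is an open
embedding elsewhere (see \cite[8.8]{ega2}). After multiplying by $\A^1$, the part
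of $\Omega$ over $O_i$ is a union of fibres. Hence the part of $\widetilde V$ over
$O_i$ is proper over an open subset of the target, and we take its Stein
factorization. These contractions are isomorphisms where $zg\ne0$, so they glue to
a proper birational morphism
\[
q\colon\widetilde V\to V
\]
of normal varieties over $\A^1$. Over $O_i$, the variety $V$ is quasi-affine over
$\overline J_i$, and in particular $V$ is separated. The sets
$Z_i\coloneqq q(F_i)$ have codimension two. The fibres over their points are
copies of $E$, and $q$ is an isomorphism elsewhere. By Lemma~\ref{le:hyp}, the
group $\Cl(V)$ is generated by $\Pic(J)$ and $D_0,\dots,D_r$, and $\sum_jD_j$ is
principal.

Restrict a divisor on $\widetilde V$ to $F_i$, and project
$\Pic(F_i)_\Q=\Pic(E)_\Q$ onto $\Pic^0(E)_\Q$ along the line of symmetric classes.
As $L$ is symmetric, the divisors $F_0,\dots,F_m$ are sent to zero. We obtain
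linear maps
\[
\varphi_i\colon\Cl(V)_\Q\to\Pic^0(E)_\Q,\qquad 0\le i\le m .
\]
They vanish on the symmetric line bundles of $J$, and
$\varphi_i(\eta)=\iota_i^*\eta$ for $\eta\in\Pic^0(J)$. Near $F_0$ the function $u$
is a unit, so $D_j$ is the divisor of $s_j$ there. Therefore
\begin{equation}
\label{eq:phi}
\varphi_0(D_0)=t,\qquad\varphi_0(D_r)=-t,\qquad
\varphi_i(D_j)=0\ \text{ in all other cases.}
\end{equation}

\begin{lemma}
\label{le:descent}
If $\varphi_i(c)=0$, then $c$ is $\Q$-Cartier along $Z_i$.
\end{lemma}

\begin{proof}
The normal bundle of $F_i$ spans the line of symmetric classes. So a positive
multiple of $c$ is the image of a divisor on $\widetilde V$ whose sheaf $M$, which
is invertible near $F_i$, is trivial on $F_i$. For $n\ge1$ the bundle
$M(-nF_i)|_{F_i}$ has positive degree on the elliptic fibres, hence vanishing
$R^1q_*$. By the theorem on formal functions, $R^1q_*M(-F_i)=0$ near $Z_i$. A
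trivializing section of $M|_{F_i}$ therefore extends to a section of $M$, locally
on $V$. As $q$ is proper, every point of $Z_i$ has a neighbourhood over which $M$
is trivial.
\end{proof}

In particular, symmetric line bundles on $J$ give $\Q$-Cartier classes on $V$.
Choose finitely many of them which are Cartier on $V$, span $\NS(J)_\Q$, and
include the pull-back $M_i$ of an ample bundle on $\overline J_i$ for each $i$. Let
$\widehat V\to V$ be the fibre product of the associated $\K^*$-bundles. Over
$O_i$, the bundle $M_i$ is ample on $V$, so it is both ample and trivial on
$\widehat V$. Thus $\widehat V\to\A^1$ is a quasi-affine morphism, and
$\widehat V$ is quasi-affine. We keep the names $Z_i$, $N_j$, $D_j$ for the
preimages in $\widehat V$.

Finally, let $X\to\widehat V$ be obtained by blowing up $D_j$ in a small
neighbourhood of $N_j$, for $1\le j\le r$. This morphism is proper. It replaces
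$N_j$ by a $\PP^1$-bundle $P_j$ of codimension two and is an isomorphism
elsewhere. The variety $X$ is normal, and it is smooth outside the $Z_i$.

The group $\Cl(X)=\Cl(\widehat V)$ is the quotient of $\Cl(V)$ by the chosen
symmetric classes. So the $\varphi_i$ are defined on $\Cl(X)_\Q$, and every element
of $\Cl(X)_\Q$ has the form
\[
c=\sum_{j=0}^rb_j[D_j]+\eta,\qquad b_j\in\Q,\quad\eta\in\Pic^0(J)_\Q .
\]
By Lemma~\ref{le:hyp}(ii), the Albanese variety of $X$ is $J\cong E^m$. As
$\sum_j[D_j]=0$, we get $\rho(X)\le r$ and $\ell(X)\le m$.

The degree of $c$ on a fibre of $P_j\to N_j$ is
$\gamma_j(c)\coloneqq b_{j-1}-b_j$. From \eqref{eq:circuit} and \eqref{eq:phi} we
obtain the identity
\begin{equation}
\label{eq:key}
\sum_{i=0}^m\varphi_i(c)=\Bigl(\sum_{j=1}^r\gamma_j(c)\Bigr)\,t
\qquad\text{in }\Pic^0(E)_\Q .
\end{equation}
Conversely, all values of the $\varphi_i(c)$ and $\gamma_j(c)$ which satisfy
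\eqref{eq:key} occur: first choose the $b_j$, then choose $\eta$ by
\eqref{eq:circuit}.

\begin{prop}
\label{prop:example}
The variety $X$ has the $A_{r+m}$-property but not the $A_{r+m+1}$-property.
\end{prop}

\begin{proof}
The $r+m+1$ closed sets $Z_0,\dots,Z_m,P_1,\dots,P_r$ are pairwise disjoint. We
attach to $Z_i$ the condition $\varphi_i(c)=0$, and to $P_j$ the condition
$\gamma_j(c)>0$.

Let $T$ be one of these sets. Since \eqref{eq:key} is the only constraint, some
class $c$ satisfies the conditions attached to all the other sets. By
Lemma~\ref{le:descent}, $c$ is $\Q$-Cartier on $X\setminus T$. It is ample on the
fibres of the proper morphism from $X\setminus T$ onto an open subset of
$\widehat V$. Hence $X\setminus T$ is quasi-projective. Any $r+m$ points avoid some
$T$, so $X$ has the $A_{r+m}$-property.

Now choose $x_i\in Z_i$ and $y_j\in P_j$. Assume that these $r+m+1$ points lie in an
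affine open set $U$, and let $D$ be the reduced divisor $X\setminus U$. The map
$\varphi_i$ can be computed on the smooth variety
$\widetilde X\coloneqq X\times_V\widetilde V$ by restriction to the fibre $E$ over
$x_i$. The strict transform of $D$ avoids this fibre, so $\varphi_i(D)=0$. The
curve $\PP^1\subseteq P_j$ through $y_j$ lies neither in $U$ nor in $D$, so
$\gamma_j(D)>0$. As $t$ is not torsion, this contradicts \eqref{eq:key}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:sharp}]
Existence follows from Example~\ref{ex:cycle} and Proposition~\ref{prop:example}.
Multiplying by an affine space changes neither $\rho$, nor $\ell$, nor the
$A_k$-properties. So it remains to find a threefold when $m\ge1$ and $\K$ has
characteristic zero.

We use the theorem of Ravindra and Srinivas \cite[Theorem~1]{rs06}: in
characteristic zero, restriction from a normal projective variety of dimension at
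least four to a general hyperplane section is an isomorphism on class groups. By
Kawamata--Viehweg vanishing on a resolution, the two Albanese varieties are
isogenous.

Take a general three-dimensional linear section of a normal projective
compactification of $\widehat V$. Let $X'\subseteq X$ and
$\widetilde X'\subseteq\widetilde X$ be its preimages. By Bertini's theorems, $X'$
is a normal threefold, and $\widetilde X'$ is smooth and transversal to the
exceptional divisors of $\widetilde X\to X$. The morphism from $X'$ to its image in
$\widehat V$ contracts only finitely many curves. Hence $\Cl(X)\to\Cl(X')$ is
surjective, and we have $\rho(X')\le r$ and $\ell(X')\le m$.

As a closed subvariety of $X$, the threefold $X'$ has the $A_{r+m}$-property. The
sets $Z_i$ and $N_j$ have codimension at most three in $\widehat V$, so we can
choose the points $x_i$ and $y_j$ in $X'$. The curves which compute $\varphi_i$ and
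$\gamma_j$ then lie in $\widetilde X'$. So these maps factor through $\Cl(X')_\Q$,
and \eqref{eq:key} holds there by surjectivity. The last paragraph of the proof of
Proposition~\ref{prop:example} now shows that $X'$ does not have the
$A_{r+m+1}$-property.
\end{proof}

\begin{remark}
\label{rem:complete}
The products $X\times\PP^1$, with $X$ as in Theorem~\ref{th:sharp}, show that the
second bound of Theorem~\ref{th:kc} is also optimal under its stated hypothesis,
for all $\rho\ge2$ and $\ell\ge0$. These products are not complete.
Example~\ref{ex:surface} shows that the term $\ell(X)$ cannot be dropped even for
complete surfaces. We do not know whether complete varieties attain the bound
$\rho+\ell$ for all pairs $(\rho,\ell)$.
\end{remark}

\end{document}
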